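\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\FPP}{\mathrm{FPP}}
\newcommand{\Aut}{\mathrm{Aut}~}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\title[Fixed-point proportion of level-transitive groups]{Fixed-point proportion of level-transitive groups: the maximum and the spectrum}
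\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a level-transitive group acting on the $d$-adic tree has fixed-point proportion at most $1-d/(d^2-1)$, and that this value is attained if and only if $d$ is a prime power. This answers a question of Radi for every prime power $d$.

We also show that, for $d\ge 3$, in a group whose fixed-point proportion is close to this bound every element with a single fixed vertex on the first level has a single fixed vertex on all levels. This produces a gap in the set of possible values.

Finally, we show that on the binary tree the possible values fill the interval $[0,1/3]$, and that on every $d$-adic tree they contain an interval $[0,c_d]$ with $c_d>0$.
\end{abstract}

\maketitle

\section{Introduction}
\label{section: introduction}

Let $d\ge 2$ and let $T$ be the \textit{$d$-adic tree}, the infinite rooted tree in which each vertex has $d$ children. Given $G\le \Aut T$, we denote by $\pi_n(G)$ the permutation group induced by $G$ on the $n$th level $\cL_n$. The group $G$ is \textit{level-transitive} if all the groups $\pi_n(G)$ are transitive. Its \textit{fixed-point proportion} is the limit of a non-increasing sequence:
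$$\FPP(G):=\lim_{n\to\infty}\frac{\#\{g\in \pi_n(G)\mid g\text{ has a fixed point in }\cL_n\}}{|\pi_n(G)|}.$$

This invariant goes back to the work of Odoni \cite{Odoni} on Galois groups of iterated polynomials. When $G$ is the Galois group acting on a tree of iterated preimages, it bounds the density of prime divisors in orbits; see \cite{JonesSurvey}. It often vanishes, and its value is known for the geometric iterated Galois groups of polynomials \cite{FR}. On the other hand, Radi \cite{Radi} and Fari\~na-Asategui \cite{FA} have recently found large families of level-transitive groups for which it is positive. It is thus natural to study the \textit{spectrum}
$$\Sigma_d:=\{\FPP(G)\mid G\le \Aut T\text{ is level-transitive}\}.$$

Radi observed that $\Sigma_d$ is bounded away from $1$, for instance that $\Sigma_2\subseteq[0,3/8]$, and asked the following in \cite[Section 7]{Radi}:

\begin{Question}[Radi]
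\label{Question: maximum}
How large can the fixed-point proportion of a level-transitive subgroup of $\Aut T$ be?
\end{Question}

Two classical results on derangements bear on Question \ref{Question: maximum}. The theorem of Cameron and Cohen \cite{CC}, applied to the first level, gives $\FPP(G)\le 1-1/d$. Earlier, Cameron, Kov\'acs, Newman and Praeger \cite{CKNP} had proved that a transitive $p$-group $P$ contains at least $(p|P|-1)/(p+1)$ derangements, and that this is sharp. Their theorem already gives $\max\Sigma_2=1/3$, as the automorphism group of the binary tree is a pro-$2$ group. For $d\ge 3$, however, the groups with large fixed-point proportion are not pro-$p$, and we know of no earlier bound better than $1-1/d$.

Our first result answers Question \ref{Question: maximum} for every prime power:

\begin{Theorem}
\label{Theorem: maximum}
Let $T$ be the $d$-adic tree and let $G\le \Aut T$ be level-transitive. Then
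$$\FPP(G)\le 1-\frac{d}{d^2-1}.$$
Equality holds for some $G$ if and only if $d$ is a prime power.
\end{Theorem}

Theorem \ref{Theorem: maximum} follows from a version of the Cameron--Cohen inequality for a finite group preserving a chain of block systems; see Proposition \ref{proposition: chain}. It is sharp at every finite level for the affine groups of local rings. When $d$ is not a prime power, we do not determine the exact maximum.

The number $1-p/(p^2-1)$ is familiar in arithmetic. For an odd prime $p$, Hasse~\cite{Hasse} showed that it is the Dirichlet density of the primes modulo which $2$ has order prime to $p$. Theorem \ref{Theorem: maximum} shows that this example is extremal:

\begin{Corollary}
\label{Corollary: arithmetic}
Let $K$ be a field and $f\in K(z)$ a separable rational function of degree $d\ge 2$.
\begin{enumerate}[\normalfont(i)]
\item Let $\xi$ be transcendental over $K$. The Galois group over $K(\xi)$ of the iterated preimages of $\xi$ has fixed-point proportion at most $1-d/(d^2-1)$. Equality holds for $z^p$ over $\mathbb{Q}$, with $p$ prime, and for $z^q+\theta z$ over $\F_q(\theta)$.
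\item Assume that $K$ is a number field, that $f$ is a polynomial, and that $\alpha\in K$ is such that $f^n(z)-\alpha$ is irreducible for all $n\ge 1$. Then, for every $a\in K$, the set of primes
$$\{\mathfrak{p}\mid \nu_\mathfrak{p}(f^m(a)-\alpha)>0\text{ for some }m\ge 1\}$$
has upper Dirichlet density at most $1-d/(d^2-1)$. Equality holds for $K=\mathbb{Q}$, $f=z^p$ and $a=\alpha=2$, with $p$ an odd prime.
\end{enumerate}
\end{Corollary}

We next consider groups which are close to being extremal. In the examples of \cite{FA, Radi}, all the sections of an element lie in one coset of a normal subgroup. If each element of this coset fixes a vertex on the first level, then fixed vertices persist on all levels. In \cite{FA} the existence of such a coset is called \textit{bad monodromy}, and it is shown to be sufficient for positive fixed-point proportion. We prove that near the top of the spectrum, persistence from the first level is also necessary:

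\begin{Theorem}
\label{Theorem: gap}
For every $d\ge 3$ there is $\varepsilon_d>0$ with the following property. If $G\le \Aut T$ is level-transitive and
$$\FPP(G)>1-\frac{3}{2d}-\varepsilon_d,$$
then:
\begin{enumerate}[\normalfont(i)]
\item $d$ is a prime power, and the stabilizer of each vertex induces a sharply $2$-transitive group on its children;
\item an element of $G$ which fixes exactly one vertex in $\cL_1$ fixes exactly one vertex in $\cL_n$ for every $n\ge 1$;
\item $\FPP(G)\ge 1-1/(d-1)$.
\end{enumerate}
\end{Theorem}

Since $3/(2d)\ge 1/(d-1)$, the spectrum misses a non-empty open interval with right endpoint $1-1/(d-1)$. For an odd prime $d$, this endpoint is the fixed-point proportion of the arithmetic iterated Galois group of a post-critically infinite polynomial $z^d+c$ over $\mathbb{Q}$; see \cite[Theorem 1]{Radi}. Theorem \ref{Theorem: gap} depends on the classification of finite simple groups through a result of Guralnick and Wan~\cite{GW}. Our other two theorems do not.

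Lastly, we turn to the rest of the spectrum. Boston et al.\ \cite{Boston} proved that the proportions of derangements of finite transitive groups are dense in $[0,1]$, but there the degrees are unrestricted. See also \cite{Independence} on the relation between the fixed-point proportion and the Hausdorff dimension of branch groups. We realize whole intervals on a fixed tree, and we determine the spectrum of the binary tree:

\begin{Theorem}
\label{Theorem: interval}
The following hold:
\begin{enumerate}[\normalfont(i)]
\item $\Sigma_2=[0,1/3]$;
\item for every $d\ge 2$ there is $c_d>0$ such that $[0,c_d]\subseteq \Sigma_d$.
\end{enumerate}
\end{Theorem}

Together, Theorems \ref{Theorem: maximum}, \ref{Theorem: gap} and \ref{Theorem: interval} show that $d=2$ is the only prime power for which $\Sigma_d$ is an interval.

\subsection*{\textit{\textmd{Organization}}}
In Section \ref{section: maximum} we bound the proportion of derangements in a group preserving a chain of block systems, and we deduce Theorem \ref{Theorem: maximum} and Corollary~\ref{Corollary: arithmetic}. Section \ref{section: gap} contains the proof of Theorem \ref{Theorem: gap}. In Section \ref{section: intervals} we attach a group to each infinite word in three letters, compute its fixed-point proportion and prove Theorem \ref{Theorem: interval}.

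\subsection*{\textit{\textmd{Notation}}}
For a finite permutation group $L$, we write $\delta(L)$ for the proportion of its elements which are derangements, so that $\FPP(G)=1-\lim_n\delta(\pi_n(G))$. The symbol $\E$ denotes the average over a finite group, and $x^+:=\max\{x,0\}$. Maps are composed from right to left.

\section{The maximum}
\label{section: maximum}

In this section, we express the proportion of derangements of a group acting on a finite tree as a sum over the vertices, and we bound each term. We then check that affine groups attain the resulting bound and give the arithmetic applications.

\subsection{Local groups}

Let $G\le \Aut T$ be level-transitive. For $v\in T$ and $h\ge 1$, let $L_v^h$ be the permutation group induced by the stabilizer $\mathrm{st}_G(v)$ on the $d^h$ descendants of $v$ lying $h$ levels below it. We call these the \textit{local groups} of $G$, and we abbreviate $L_v:=L_v^1$. They are transitive, and up to permutation isomorphism they depend only on $h$ and on the level of $v$.

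We shall use the following standard facts; see \cite[Section 7.6]{DM}. A finite sharply $2$-transitive group of degree $d$ has order $d(d-1)$, and $d$ is a prime power. Its derangements together with the identity form a regular normal subgroup, its \textit{kernel}. Each element outside the kernel has exactly one fixed point.

\begin{theorem}[Cameron and Cohen \cite{CC}]
\label{theorem: CC}
Let $L$ be a transitive group of degree $d\ge 2$. Then $\delta(L)\ge 1/d$, with equality if and only if $L$ is sharply $2$-transitive.
\end{theorem}

\subsection{Chains of block systems}

A chain of block systems for a finite transitive group is the same thing as an action on a finite rooted tree which is transitive on the leaves. The next proof applies the counting argument of \cite{CC} at each vertex of this tree.

\begin{proposition}
\label{proposition: chain}
Consider a rooted tree of depth $n$ in which each vertex of level $j-1$ has $d_j\ge 2$ children, for $1\le j\le n$. Let $H$ be a group of automorphisms of this tree acting transitively on the leaves. Let $\rho_j$ be the number of $H$-orbits on the ordered pairs of leaves whose last common ancestor has level $j-1$. Then the action on the leaves satisfies
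$$\delta(H)\ge \sum_{j=1}^n\frac{\rho_j}{d_j\,(d_{j+1}\dotsb d_n)^2}.$$
\end{proposition}
\begin{proof}
Let $X(g)$ be the number of leaves fixed by $g\in H$. Call a vertex \textit{alive} for $g$ if it is a fixed leaf or an ancestor of one. For a vertex $v$ which is not a leaf, let $r_v(g)$ be the number of alive children of $v$.

If $X(g)>0$, the alive vertices form a rooted subtree with $X(g)$ leaves. Counting its edges gives $X(g)-1=\sum_v(r_v(g)-1)^+$. If $X(g)=0$, this sum vanishes. Thus, in all cases,
$$\sum_v(r_v(g)-1)^+=X(g)-1+\mathbf{1}_{X(g)=0}.$$
By the orbit-counting lemma $\E(X)=1$, so
\begin{align}
\label{align: vertex sum}
\delta(H)=\sum_v\E\big((r_v-1)^+\big).
\end{align}

Let $v$ have level $j-1$, and let $m_j:=d_{j+1}\dotsb d_n$ be the number of leaves below each of its children. Let $Y_v(g)$ count the ordered pairs of leaves fixed by $g$ whose last common ancestor is $v$. The two leaves of such a pair lie below distinct alive children of $v$. As $r_v\le d_j$, we get
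$$Y_v\le r_v(r_v-1)m_j^2\le d_jm_j^2\,(r_v-1)^+.$$
By the orbit-counting lemma again, the sum of $\E(Y_v)$ over level $j-1$ is $\rho_j$. Hence this level contributes at least $\rho_j/(d_jm_j^2)$ to \eqref{align: vertex sum}.
\end{proof}

In particular, as every $\rho_j\ge 1$, a level-transitive group $G$ acting on the $d$-adic tree satisfies
\begin{align}
\label{align: finite bound}
\delta(\pi_n(G))\ge \frac1d+\frac1{d^3}+\dotsb+\frac1{d^{2n-1}}.
\end{align}

\subsection{Affine groups}

Let $\cO$ be a complete discrete valuation ring with valuation~$\nu$, maximal ideal $\mathfrak{m}$ and residue field $\F_q$. The balls $x+\mathfrak{m}^n$, ordered by inclusion, form a $q$-adic tree. The group
$$\mathrm{Aff}(\cO):=\{x\mapsto ax+b\mid a\in \cO^\times,\ b\in \cO\}$$
acts level-transitively on it. The following computation is standard; compare \cite{CKNP, JR}.

\begin{lemma}
\label{lemma: affine}
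For $G=\mathrm{Aff}(\cO)$ and $d=q$, equality holds in \eqref{align: finite bound} for every $n\ge 1$.
\end{lemma}
\begin{proof}
Put $k:=\min\{\nu(a-1),n\}$. For a given $a$, the map $x\mapsto ax+b$ has a fixed point modulo $\mathfrak{m}^n$ for a proportion $q^{-k}$ of the values of $b$. The proportion of units $a$ with a given $k$ is $(q-2)/(q-1)$ if $k=0$, it is $q^{-k}$ if $0<k<n$, and it is $q^{1-n}/(q-1)$ if $k=n$. Therefore
$$1-\delta(\pi_n(G))=\frac{q-2}{q-1}+\sum_{k=1}^{n-1}q^{-2k}+\frac{q^{1-2n}}{q-1}.$$
The right-hand side is $1-1/q$ for $n=1$, and it decreases by $q^{-2n-1}$ when $n$ is replaced by $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: maximum}]
The bound follows from \eqref{align: finite bound}, since $\sum_{h\ge 0}d^{-2h-1}=d/(d^2-1)$. If $d$ is a prime power, it is attained by Lemma \ref{lemma: affine}.

Assume that $d$ is not a prime power. There are finitely many transitive groups of degree $d$ and none is sharply $2$-transitive. By Theorem \ref{theorem: CC}, there is $\varepsilon>0$ such that all of them satisfy $\delta\ge 1/d+\varepsilon$. Consider \eqref{align: vertex sum} for $H=\pi_n(G)$. For $v\in \cL_{n-1}$, the number $r_v$ counts the fixed children of $v$. It vanishes outside the stabilizer of $v$, which has index $d^{n-1}$. By \eqref{align: vertex sum} for a tree of depth one, the average of $(r_v-1)^+$ over this stabilizer is $\delta(L_v)$. So $\cL_{n-1}$ contributes $\delta(L_v)\ge 1/d+\varepsilon$, in place of the term $1/d$ in \eqref{align: finite bound}. Letting $n\to\infty$, we obtain $\FPP(G)\le 1-d/(d^2-1)-\varepsilon$.
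\end{proof}

\subsection{Arithmetic applications}

\begin{proof}[Proof of Corollary \ref{Corollary: arithmetic}]
The numerator of $f^n(z)-\xi$ is separable of degree $d^n$, and it is irreducible over $K'(\xi)$ for every algebraic extension $K'/K$. So the Galois group in (i) is level-transitive and Theorem \ref{Theorem: maximum} applies.

For $f=z^p$, the set $f^{-n}(\xi)$ is a torsor under the $p^n$th roots of unity, a free module of rank one over $R:=\mathbb{Z}/p^n\mathbb{Z}$. For $f=z^q+\theta z$, it is a torsor under the $\theta^n$-torsion of the Carlitz module, a free module of rank one over $R:=\F_q[\theta]/(\theta^n)$. In both cases this module generates a Galois extension $K'/K$ with group $R^\times$; see \cite[Chapter 12]{Rosen} for the second. The Galois group of $f^{-n}(\xi)$ therefore acts by affine maps of $R$, and by irreducibility over $K'(\xi)$ it has order at least $|R|\,|R^\times|$. So it is the full affine group, and Lemma \ref{lemma: affine} gives equality.

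For (ii) we use the usual argument of Odoni. Let $G$ be the Galois group acting on the tree of preimages of $\alpha$, which is level-transitive by hypothesis. Irreducibility also gives $f^m(a)\ne\alpha$ for all $m\ge 1$. Fix $n$. All but finitely many primes in our set divide $f^m(a)-\alpha$ for some $m\ge n$. Discarding finitely many more, we see that $f^n(z)-\alpha$ has the root $f^{m-n}(a)$ modulo each remaining prime. By the Chebotarev density theorem, the upper density is at most $1-\delta(\pi_n(G))$. Now let $n\to\infty$.

Finally, an odd prime divides $2^{p^m}-2$ for some $m\ge 1$ if and only if the order of $2$ modulo that prime is not divisible by $p$. For odd $p$, such primes have density $1-p/(p^2-1)$ by \cite{Hasse}.
\end{proof}

\section{Groups with large fixed-point proportion}
\label{section: gap}

In this section, we prove Theorem \ref{Theorem: gap}. We first note that a large fixed-point proportion forces all local groups to have few derangements. We then compare the local groups on two consecutive levels.

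\subsection{Local groups with few derangements}

\begin{lemma}
\label{lemma: local bound}
If $G\le \Aut T$ is level-transitive, then $\delta(L_v^h)\le 1-\FPP(G)$ for all $v\in T$ and $h\ge 1$.
\end{lemma}
\begin{proof}
Let $v\in \cL_n$. For each $w\in \cL_n$, the proportion of elements of $\pi_{n+h}(G)$ fixing a point of $\cL_{n+h}$ below $w$ is $d^{-n}(1-\delta(L_v^h))$. Summing over $w$ gives $1-\delta(\pi_{n+h}(G))\le 1-\delta(L_v^h)$.
\end{proof}

\begin{theorem}[Guralnick and Wan \cite{GW}]
\label{theorem: GW}
Let $L$ be a transitive group of degree $d\ge 7$ which is not sharply $2$-transitive. Then $\delta(L)\ge 2/d$.
\end{theorem}

\begin{lemma}
\label{lemma: few derangements}
Let $L$ be a transitive group of degree $d\ge 3$ with $\delta(L)\le 3/(2d)$. Then either $L$ is sharply $2$-transitive, or $d=4$, $L=\Sym(4)$ and $\delta(L)=3/(2d)$.
\end{lemma}
\begin{proof}
By Theorem \ref{theorem: GW} we may assume $d\le 6$. By Proposition \ref{proposition: chain} with $n=1$, the group $L$ is $2$-transitive. The $2$-transitive groups of these degrees which are not sharply $2$-transitive are the following:
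$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|cc|cccc}
d&4&5&5&6&6&6&6\\ \hline
L&\Sym(4)&\Alt(5)&\Sym(5)&\mathrm{PSL}_2(5)&\mathrm{PGL}_2(5)&\Alt(6)&\Sym(6)\\
\delta(L)&3/8&2/5&11/30&1/3&5/12&13/36&53/144
\end{array}$$
Only the first one satisfies $\delta(L)\le 3/(2d)$.
\end{proof}

\subsection{Proof of Theorem \ref{Theorem: gap}}

\begin{proof}[Proof of Theorem \ref{Theorem: gap}]
There are finitely many permutation groups of degree $d^2$. Choose $\varepsilon_d>0$ so that none of them has $3/(2d)<\delta<3/(2d)+\varepsilon_d$. If $G$ is as in the statement, then Lemma \ref{lemma: local bound} gives
\begin{align}
\label{align: two levels}
\delta(L_v)\le \delta(L_v^2)\le \frac{3}{2d}\qquad\text{for every }v\in T.
\end{align}
By Lemma \ref{lemma: few derangements}, $d$ is a power of a prime $p$, and $d^2$ does not divide any $|L_v|$.

Fix $v\in T$, put $H:=L_v^2$, and let $N$ be the kernel of $H\to L_v$. A Sylow $p$-subgroup $P$ of $H$ is transitive, since the degree $d^2$ is a power of $p$. Thus $d^2$ divides $|P|$, and $P\cap N$ is a non-trivial normal subgroup of $P$. It contains a non-trivial central element of $P$, which is a derangement because $P$ is transitive. Hence $N$ contains a derangement.

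Let $\eta$ be the proportion of elements of $H$ which lie outside $N$, fix a child of $v$, and fix no grandchild of $v$. These elements, the elements fixing no child, and the derangements in $N$ form three disjoint sets of derangements of $H$. So
\begin{align}
\label{align: eta}
\delta(L_v)+\eta<\delta(H)\le \frac{3}{2d}.
\end{align}
This excludes the second case of Lemma \ref{lemma: few derangements}. As $v$ was arbitrary, (i) follows. Moreover $\delta(L_v)=1/d$, so $\eta<1/(2d)$.

We now compute $\eta$. Let $w$ be a child of $v$, let $H_w$ be its stabilizer in $H$, and let $\varphi:H_w\to L_w$ be the natural surjection. Let $V$ be the kernel of the sharply $2$-transitive group $L_w$. By (i), we have $|H_w:N|=d-1$. Hence $\varphi(N)$ is a normal subgroup of $L_w$ of index prime to $p$, and so it contains $V$. Put $k:=|\varphi(N):V|$. This number does not depend on $w$.

The elements mapped by $\varphi$ to derangements form a proportion $1/d$ of $H_w$. Those among them which lie in $N$ form a proportion
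$$\frac{1}{|H_w:N|}\cdot\frac{|V|-1}{|\varphi(N)|}=\frac{1}{d-1}\cdot\frac{d-1}{kd}=\frac1{kd}$$
of $H_w$. The $d$ sets $H_w\setminus N$ are pairwise disjoint by (i), and $|H_w|=|H|/d$. Therefore
$$\eta=\frac1d\Big(1-\frac1k\Big).$$
As $\eta<1/(2d)$, we get $k=1$. Thus $N\le \varphi^{-1}(V)$, and both subgroups have index $d-1$ in $H_w$. So $N=\varphi^{-1}(V)$.

It follows that if $g\in G$ fixes $w$ and no other child of $v$, then it acts on the children of $w$ as an element of $L_w\setminus V$. It then fixes exactly one of them. Induction on the level proves (ii). Finally, the elements of $\pi_1(G)$ with exactly one fixed point are those outside its kernel, and their proportion is $1-1/(d-1)$. Hence (ii) implies~(iii).
\end{proof}

\section{Intervals in the spectrum}
\label{section: intervals}

In this section, we define groups of isometries of $\F_p[[t]]$ by congruences on difference quotients. Their fixed-point proportions are obtained by composing three explicit polynomials. We then show that these compositions reach every point of an interval, which proves Theorem \ref{Theorem: interval}.

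\subsection{The groups $G_\omega$}

Fix a prime $p$ and let $\cO:=\F_p[[t]]$, with valuation $\nu$. We identify the $n$th level of the $p$-adic tree with the set of balls $x+t^n\cO$, which we call the \textit{balls of level $n$}. For a map $h:\cO\to\cO$ and $x\ne y$, put
$$Dh(x,y):=\frac{h(x)-h(y)}{x-y}.$$
Let $\cC$ be the additive group of all maps $h:\cO\to\cO$ such that $Dh$ takes its values in $t\cO$. It is compact in the topology of uniform convergence. For $n\ge 0$ and $k\ge 1$, we consider two conditions on $h\in\cC$:
\begin{itemize}
\item[$\mathsf{S}(n,k)$:] for each ball of level $n$, the value $Dh(x,y)$ modulo $t^k$ is the same for all pairs $x\ne y$ in that ball;
\item[$\mathsf{R}(n,k)$:] for each ball of level $n$, the value $Dh(x,y)$ modulo $t^k$ is the same for all pairs in that ball with $\nu(x-y)=n$.
\end{itemize}

\begin{definition}[The groups $G_\omega$]
\label{definition: G omega}
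Let $\omega$ be an infinite word in the letters $A,B,C$. We read it from left to right, keeping a counter $(n,k)$ which starts at $(0,1)$:
\begin{enumerate}[\normalfont(i)]
\item the letter $A$ imposes $\mathsf{S}(n,k+1)$ and moves the counter to $(n,k+1)$;
\item the letter $B$ imposes nothing and moves the counter to $(n+1,k)$;
\item the letter $C$ imposes $\mathsf{R}(n,k+1)$ and moves the counter to $(n+2,k)$.
\end{enumerate}
Let $\cF_\omega$ be the closed subgroup of $\cC$ defined by all the conditions imposed, and put
$$G_\omega:=\{x\mapsto x+h(x)\mid h\in \cF_\omega\}.$$
\end{definition}

\begin{remark}
The letter $A$ ties together the actions at all the vertices below a given one. This is the technique used by Radi \cite{Radi} and Fari\~na-Asategui \cite{FA} to make fixed vertices persist. In particular, for $p=2$ the word $ABBB\dotsb$ gives the group of \cite[Section 2.6]{FA}. Here we impose infinitely many such ties, each with its own precision and its own starting level.
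\end{remark}

We write $z(\omega)$ for the probability that a Haar-random element of $\cF_\omega$ has a zero in $\cO$.

\begin{lemma}
\label{lemma: group}
The set $G_\omega$ is a level-transitive group of automorphisms of the $p$-adic tree, and $\FPP(G_\omega)=z(\omega)$.
\end{lemma}
\begin{proof}
If $g(x)=x+h(x)$, then $Dg=1+Dh$. So $G_\omega$ consists of the maps $g:\cO\to\cO$ such that $Dg\equiv 1$ modulo $t$ and $Dg$ satisfies the constancy conditions imposed by $\omega$. Such a map is an isometry, and it is bijective as $\cO$ is compact. Hence it permutes the balls of each level and preserves $\nu(x-y)$. The identities
\begin{align*}
D(g_1\circ g_2)(x,y)&=Dg_1(g_2(x),g_2(y))\cdot Dg_2(x,y),\\
D(g^{-1})(x,y)&=Dg(g^{-1}(x),g^{-1}(y))^{-1}
\end{align*}
then show that $G_\omega$ is a group. It contains the translations, so it is level-transitive.

Two elements of $G_\omega$ agree on $\cL_n$ if and only if the corresponding maps $h$ agree modulo $t^n$. Thus the uniform distribution on $\pi_n(G_\omega)$ is the image of the Haar measure of $\cF_\omega$. An element fixes a vertex of $\cL_n$ if and only if $h$ has a zero modulo~$t^n$. By compactness of $\cO$, this happens for all $n$ if and only if $h$ has a zero.
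\end{proof}

\subsection{A recursion}

We attach a polynomial to each letter:
\begin{align*}
F_A(z)&:=\frac{p-1+z}{p^2},\\
F_B(z)&:=\frac{1-(1-z)^p}{p},\\
F_C(z)&:=\frac{p-1}{p^2}\big(1-(1-z)^p\big)+\frac{1}{p^3}\big(1-(1-z)^{p^2}\big).
\end{align*}
Each maps $[0,1]$ into itself and has derivative in $(0,1]$ on $[0,1)$. For a finite word $w=X_1\dotsb X_m$, we put $F_w:=F_{X_1}\circ\dotsb\circ F_{X_m}$.

\begin{proposition}
\label{proposition: recursion}
We have $z(X\omega)=F_X(z(\omega))$ for every infinite word $\omega$ and every $X\in\{A,B,C\}$.
\end{proposition}
\begin{proof}
In each case we give an isomorphism of compact additive groups between $\cF_{X\omega}$ and a direct product. The coordinates of a Haar-random element are then independent and Haar-distributed. Note that every $H\in\cC$ is constant modulo $t$.

Let $X=A$. The maps $H\in\cC$ satisfying $\mathsf{S}(0,2)$ are exactly those of the form
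$$H(x)=a+btx+th(x),\qquad a,b\in\F_p,\quad h\in\cC,$$
and this expression is unique. As $DH=bt+t\,Dh$, the map $H$ satisfies $\mathsf{S}(n,k+1)$ if and only if $h$ satisfies $\mathsf{S}(n,k)$, and likewise for $\mathsf{R}$. So $\cF_{A\omega}\cong \F_p^2\times\cF_\omega$. If $a\ne 0$, then $H$ has no zero. If $a=0$ and $b\ne 0$, then the fixed point of the contraction $-b^{-1}h$ is a zero of $H$. If $a=b=0$, then $H$ and $h$ have the same zeros. Hence $z(A\omega)=(p-1+z(\omega))/p^2$.

Let $X=B$. The maps $H\in\cC$ are exactly those given by
$$H(i+ty)=a+th_i(y)\qquad(i\in\F_p,\ y\in\cO),$$
for unique $a\in\F_p$ and $h_i\in\cC$. As $DH(i+ty,i+ty')=Dh_i(y,y')$, the map $H$ satisfies $\mathsf{S}(n+1,k)$ if and only if every $h_i$ satisfies $\mathsf{S}(n,k)$, and likewise for $\mathsf{R}$. So $\cF_{B\omega}\cong\F_p\times\cF_\omega^{\,p}$. The map $H$ has a zero if and only if $a=0$ and some $h_i$ has a zero. This has probability $F_B(z(\omega))$.

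Let $X=C$. A map $H\in\cC$ satisfies $\mathsf{R}(0,2)$ if and only if there is $b\in\F_p$ such that $H(x)-btx$ is constant modulo $t^2$. So these maps are exactly those given by
$$H(i+jt+t^2y)=a_0+(a_1+bi)t+t^2h_{ij}(y)\qquad(i,j\in\F_p,\ y\in\cO),$$
for unique $a_0,a_1,b\in\F_p$ and $h_{ij}\in\cC$. As in the previous case, $\cF_{C\omega}\cong\F_p^3\times\cF_\omega^{\,p^2}$. The map $H$ has a zero if and only if $a_0=0$ and some $h_{ij}$ with $a_1+bi=0$ has a zero. With probability $(p-1)/p^2$ we have $a_0=0$ and $b\ne 0$, and then there are $p$ such pairs $(i,j)$. With probability $1/p^3$ we have $a_0=a_1=b=0$, and then there are $p^2$ such pairs. In all other cases there is no zero. This gives $F_C(z(\omega))$.
\end{proof}

The recursion reduces Theorem \ref{Theorem: interval} to a covering property:

\begin{lemma}
\label{lemma: covering}
Let $0<c\le 1$. Assume that the intervals $F_w(F_A([0,c]))$ cover $(0,c]$ as $w$ ranges over all finite words, including the empty one. Then $[0,c]\subseteq\Sigma_p$.
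\end{lemma}
\begin{proof}
Since $F_B(z)<z$ on $(0,1]$, Proposition \ref{proposition: recursion} gives $z(BBB\dotsb)=0$.

Let $x_0\in[0,c]$. As long as $x_i\ne 0$, choose a finite word $w_i$ and $x_{i+1}\in[0,c]$ with $x_i=F_{w_iA}(x_{i+1})$. If some $x_m=0$, then $x_0=z(\omega)$ for
$$\omega:=w_0A\dotsb w_{m-1}ABBB\dotsb.$$
Otherwise, put $\omega:=w_0Aw_1A\dotsb$. For each $m$, both $x_0$ and $z(\omega)$ lie in the image of $[0,1]$ under $F_{w_0A\dotsb w_{m-1}A}$. This image is an interval of length at most $p^{-2m}$, so again $x_0=z(\omega)$. We conclude by Lemma \ref{lemma: group}.
\end{proof}

\subsection{Odd primes}

For $p=2$ the letters $A$ and $B$ will suffice. For odd $p$, we use that $F_{BB}$ and $F_C$ agree at $0$ to second order but not to third order. Reordering a long word in $BB$ and $C$ then moves an interval a long way in very small steps.

\begin{proposition}
\label{proposition: odd primes}
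If $p$ is odd, then the hypothesis of Lemma \ref{lemma: covering} holds for some $c>0$.
\end{proposition}
\begin{proof}
Expanding at $0$ gives
\begin{align*}
F_{BB}(z)&=z-(p-1)z^2+\tfrac16(p-1)(5p-7)z^3+O(z^4),\\
F_{C}(z)&=z-(p-1)z^2+\tfrac16(p-1)(p^2+2p-5)z^3+O(z^4).
\end{align*}
As usual for a parabolic fixed point, we pass to the coordinate $u:=1/((p-1)z)$. Then $F_{BB}$ and $F_C$ become increasing rational functions
$$\Phi(u)=u+1+\frac{\alpha}{u}+O(u^{-2})\quad\text{and}\quad\Psi(u)=u+1+\frac{\beta}{u}+O(u^{-2}),$$
where $\alpha-\beta=(p-2)/6>0$. Their derivatives are $1+O(u^{-2})$. Here and below, implied constants depend only on $p$. Choose $U$ so large that on $[U,\infty)$:
\begin{enumerate}[\normalfont(a)]
\item both $\Phi(u)$ and $\Psi(u)$ lie in $[u+1/2,\,u+2]$;
\item every composition of copies of $\Phi$ and $\Psi$ has derivative in $[1/2,2]$;
\item $\Phi(\Psi(u))-\Psi(\Phi(u))=O(u^{-2})$.
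\end{enumerate}
Properties (a) and (c) are read off from the expansions. Property (b) follows from~(a) and the chain rule, since $\sum_{j\ge 0}(U+j/2)^{-2}\to 0$ as $U\to\infty$.

Let $N$ be a large integer and put $c:=1/(3(p-1)N)$. The interval $(0,c]$ corresponds to $[3N,\infty)$. Let $I_0$ be the $u$-interval corresponding to $F_A([0,c])$. It suffices to cover $[3N,\infty)$ by images of $I_0$ under compositions of $\Phi$ and $\Psi$.

We first move $I_0$ to a convenient position. The iterates of $F_{BB}$ tend to $0$ uniformly on $[0,1]$. So there is $m$, independent of $N$, such that $\Phi^m$ maps the $u$-interval corresponding to $F_A([0,1])=[(p-1)/p^2,1/p]$ into $[U,\infty)$. The derivative of $\Phi^m$ is positive on this compact interval. Hence $\Phi^m(I_0)$ lies in a fixed compact set and has length at least $\kappa/N$, for some $\kappa>0$ independent of $N$. Applying $\Phi$ further and using (a) and (b), we obtain an image $I=[u_0,u_0+\ell]$ of $I_0$ with
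$$N^{2/3}\le u_0\le N^{2/3}+2\quad\text{and}\quad \ell\ge \frac{\kappa}{2N}.$$

Now let $W$ be any composition of $N$ copies of $\Phi$ and $N$ copies of $\Psi$. Let $u_j$ be the image of $u_0$ under the first $j$ maps applied. Put $\gamma_j:=\alpha$ if the next map is $\Phi$, and $\gamma_j:=\beta$ otherwise. By (a) we have $u_j\ge (u_0+j)/2$. Summing the relations
$$u_{j+1}=u_j+1+\gamma_j/u_j+O(u_j^{-2})$$
first gives $u_j=u_0+j+O(\log N)$. Substituting this estimate back, we get
\begin{align}
\label{align: W}
W(u_0)=u_0+2N+\sum_{j=0}^{2N-1}\frac{\gamma_j}{u_0+j}+O(N^{-2/3}\log N).
\end{align}
In particular $W(u_0)\le 3N$ for large $N$. For $W_+:=\Psi^N\circ\Phi^N$ and $W_-:=\Phi^N\circ\Psi^N$, equation \eqref{align: W} gives
$$W_+(u_0)-W_-(u_0)=\frac{\alpha-\beta}{3}\log N+O(1),$$
which is at least $2$ for large $N$.

We can pass from $W_-$ to $W_+$ by repeatedly interchanging two adjacent factors. By (b) and (c), each interchange changes $W(u_0)$ by $O(N^{-4/3})$. On the other hand, the interval $W(I)$ has left endpoint $W(u_0)$ and length at least $\kappa/(4N)$. So for large~$N$, consecutive intervals $W(I)$ in this sequence overlap. Their union is then an interval, and it contains $J:=[W_-(u_0),W_-(u_0)+2]$.

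By (a), the intervals $\Phi^i(J)$ and $\Phi^{i+1}(J)$ meet for every $i\ge 0$, and they tend to infinity. Hence they cover $[W_-(u_0),\infty)$, which contains $[3N,\infty)$.
\end{proof}

\subsection{Proof of Theorem \ref{Theorem: interval}}

\begin{proof}[Proof of Theorem \ref{Theorem: interval}]
Let $p=2$. Then $F_A(z)=(1+z)/4$ and $F_B(z)=z-z^2/2$, so
$$F_A([0,1/3])=[1/4,1/3]\quad\text{and}\quad F_B(1/3)=5/18\in[1/4,1/3].$$
Hence the successive images of $[1/4,1/3]$ under the iterates of $F_B$ overlap. As they tend to $0$, they cover $(0,1/3]$. By Lemma \ref{lemma: covering} we get $[0,1/3]\subseteq\Sigma_2$. The reverse inclusion is the case $d=2$ of Theorem \ref{Theorem: maximum}, and (i) is proved.

If $d$ is prime, then (ii) follows from (i), or from Lemma \ref{lemma: covering} and Proposition \ref{proposition: odd primes}. For the general case, let $G$ and $G'$ be level-transitive on the $d$-adic and the $e$-adic tree respectively. Taking the product of the two trees level by level gives the $de$-adic tree, and $G\times G'$ acts level-transitively on it. A pair $(g,g')$ has a fixed point on level $n$ if and only if both $g$ and $g'$ do. Thus
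$$\FPP(G\times G')=\FPP(G)\cdot\FPP(G'),$$
and we may take $c_{de}:=c_dc_e$. Induction on the number of prime factors completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Odoni}
R.~W.~K. Odoni, The Galois theory of iterates and composites of polynomials, \textit{Proc. London Math. Soc. (3)} \textbf{51} (1985), 385--414.

\bibitem{JonesSurvey}
R.~Jones, Galois representations from pre-image trees: an arboreal survey, \textit{Publ. Math. Besan\c{c}on} (2013), 107--136.

\bibitem{FR}
J.~Fari\~na-Asategui and S.~Radi, Fixed-point proportion of geometric iterated Galois groups, arXiv:2601.16173.

\bibitem{Radi}
S.~Radi, Branch iterated Galois groups with positive fixed-point proportion and positive Hausdorff dimension, arXiv:2602.13428.

\bibitem{FA}
J.~Fari\~na-Asategui, Arboreal Galois representations of rational functions: fixed-point proportion and the extension problem, arXiv:2601.19414.

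\bibitem{CC}
P.~J. Cameron and A.~M. Cohen, On the number of fixed point free elements in a permutation group, \textit{Discrete Math.} \textbf{106/107} (1992), 135--138.

\bibitem{CKNP}
P.~J. Cameron, L.~G. Kov\'acs, M.~F. Newman and C.~E. Praeger, Fixed-point-free permutations in transitive permutation groups of prime-power order, \textit{Quart. J. Math. Oxford (2)} \textbf{36} (1985), 273--278.

\bibitem{Hasse}
H.~Hasse, \"Uber die Dichte der Primzahlen $p$, f\"ur die eine vorgegebene ganzrationale Zahl $a\ne 0$ von durch eine vorgegebene Primzahl $l\ne 2$ teilbarer bzw.\ unteilbarer Ordnung mod.~$p$ ist, \textit{Math. Ann.} \textbf{162} (1965), 74--76.

\bibitem{GW}
R.~Guralnick and D.~Wan, Bounds for fixed point free elements in a transitive group and applications to curves over finite fields, \textit{Israel J. Math.} \textbf{101} (1997), 255--287.

\bibitem{Boston}
N.~Boston, W.~Dabrowski, T.~Foguel, P.~J. Gies, J.~Leavitt, D.~T. Ose and D.~A. Jackson, The proportion of fixed-point-free elements of a transitive permutation group, \textit{Comm. Algebra} \textbf{21} (1993), 3259--3275.

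\bibitem{Independence}
Independence of the Hausdorff dimension and the fixed-point proportion of branch groups, preprint, arXiv:2612.44777.

\bibitem{DM}
J.~D. Dixon and B.~Mortimer, \textit{Permutation groups}, Graduate Texts in Mathematics \textbf{163}, Springer, 1996.

\bibitem{JR}
R.~Jones and J.~Rouse, Galois theory of iterated endomorphisms, \textit{Proc. Lond. Math. Soc. (3)} \textbf{100} (2010), 763--794.

\bibitem{Rosen}
M.~Rosen, \textit{Number theory in function fields}, Graduate Texts in Mathematics \textbf{210}, Springer, 2002.

\end{thebibliography}

\end{document}
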